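\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\def\Aa{{\mathcal A}}
\def\LL{{\mathcal L}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\wt{\widetilde}
\def\oli{\overline}
\def\ssm{\smallsetminus}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Homology bases by deletion and restriction]
{Geometric bases for homology of intersection lattices by deletion and
restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Bj\"orner and Wachs: the
bounded regions of a generic slice of a real, central and essential
hyperplane arrangement determine a basis for the top integral homology of the
proper part of its intersection lattice.

The proof is an induction on the number of hyperplanes. It uses the
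definition of a simplicial cycle and the convexity of regions. It needs no
shellability, no homotopy theory, and no prior knowledge of the rank of the
homology group or of the number of regions. The same induction yields the
bases for affine arrangements and for oriented matroids.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BW} Bj\"orner and Wachs show how to read off a homology basis for
the intersection lattice of a real hyperplane arrangement from a generic
slice. Their theorem accounts for the splitting basis of the partition
lattice found in \cite{Wa}, and it produces analogous bases in types $B$ and
$D$. The purpose of this paper is to prove it by elementary means.

We recall the construction. Let $\Aa$ be an essential arrangement of linear
hyperplanes in $\R^d$, let $L_\Aa$ be its intersection lattice, and let
$\oli L_\Aa=L_\Aa\ssm\{\hat0,\hat1\}$. Sending each face of a region $R$ to
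its linear span embeds the proper part of the dual face lattice of $R$ in
$\oli L_\Aa$. This embedded sphere has a fundamental cycle
$\rho_R\in\wt H_{d-2}(\oli L_\Aa;\Z)$, defined up to sign. The main theorem
of \cite{BW} (Theorem~\ref{main} below) says that if $H$ is a generic affine
hyperplane, then the $\rho_R$ for which $R\cap H$ is nonempty and bounded
form a basis. For instance, $m$ lines through the origin of $\R^2$ meet $H$
in $m$ points, and the basis consists of the $m-1$ differences of consecutive
lines.

The proof in \cite{BW} goes through the face poset of the slice. It uses that
this poset is a shellable ball \cite{Zi}, compares shelling bases with the
help of a M\"obius function computation, and returns to the intersection
lattice by Quillen's fiber lemma \cite{Q}. One can trade the shellings for
Alexander duality, applied to the union of the hyperplanes, but a fiber or
nerve theorem is then still needed.

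Informally, our argument is as follows. Write $H=\{f=1\}$. The regions in
question are those on which $f\ge0$; call them positive. Now add one
hyperplane $K$ to an arrangement. If $K$ cuts a region along a positive wall,
then by convexity one of the two halves is positive. These halves, one for
each positive wall in $K$, account for the part of a cycle that passes
through $K$. What remains is a cycle of the smaller arrangement. To make this
last step immediate we work with arbitrary flags of subspaces, and ask only
that the hyperplane in each flag belong to the arrangement.

The complete proof is in Sections~\ref{cones} and~\ref{central}.
Sections~\ref{affine} and~\ref{om}, which are not needed for it, obtain the
other general basis theorems of \cite{BW} from the same induction.

Several of the ingredients have a history. The bookkeeping of regions under
deletion and restriction goes back to Zaslavsky \cite{Za}, and
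Lemma~\ref{exact} is the easy part of a counterpart to the exact sequence for
Orlik--Solomon algebras \cite[Theorem~3.65]{OT}. Signed flags of faces occur
in the flag cochains of Varchenko and Gelfand \cite{VG}. Cycles of polytopes
that are additive under dissection are familiar in the theory of scissors
congruence; see Dupont \cite{Du}, and also \cite{KLMMS}. The basis of
\cite{BW} is related to Lie elements by Aguiar and Mahajan
\cite[Chapter~14]{AM}. Bases of the Orlik--Solomon algebra indexed by regions
are constructed by Yoshinaga \cite{Yo} and by Eur and Lam \cite{EL}, whose
canonical forms obey the same facet recursion as our formula~\eqref{facet}.
Closest in method is Pfister \cite{Pf}, who uses deletion and restriction to
show that bounded regions give a basis for the rational homology of
$\mathbb C^n$ relative to a complexified arrangement. That proof relies on a
long exact sequence, a separate computation of the dimension, and Zaslavsky's
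formula. The contribution here is to carry out the induction directly on
integral chains of flags, where no such input is required.

\section{A lemma on polyhedral cones}\label{cones}

Fix an orientation of every linear subspace of $\R^d$, the empty basis of
$\{0\}$ being positive. Let $V$ be a subspace of dimension $n$. A {\em flag}
of $V$ is a sequence of subspaces
$$
\{0\}=X_0\subset X_1\subset\dots\subset X_n=V,\qquad \dim X_i=i.
$$
A {\em chain} in $V$ is a finite $\Z$-linear combination of flags. It is a
{\em cycle} if, for each $i$ with $0<i<n$, erasing $X_i$ from all its flags
gives zero.

For a chain $c$ and a hyperplane $K$ of $V$, let $c_K$ be the chain in $K$
obtained by keeping the flags with $X_{n-1}=K$ and dropping their last entry.
If $c$ is a cycle then so is $c_K$. For $n\ge1$, the chains $c_K$ determine
$c$.

Our cones are closed, convex and polyhedral, and a cone is {\em pointed} if
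it contains no line. Let $C$ be a pointed cone spanning $V$, and let $F$ be a
facet of $C$, with span $K$. Define $[C:F]=\pm1$ to be the sign of the basis
of $V$ formed by a positive basis of $K$ followed by a vector of $C\ssm K$.
This sign records on which side of $K$ the cone lies. We define a chain
$\rho(C)$ in $V$ recursively: $\rho(\{0\})$ is the unique flag of $\{0\}$,
and for $n\ge1$,
\begin{equation}\label{facet}
\rho(C)_K=
\begin{cases}
[C:F]\,\rho(F)&\text{if $K$ is the span of a facet $F$ of $C$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

A hyperplane of $V$ {\em cuts} a cone spanning $V$ if it meets the interior
of the cone. Its two closed sides then divide the cone into two
{\em halves}.

\begin{Lem}\label{cone}
Let $C$ be a pointed cone spanning $V$.
\begin{enumerate}
\item[(i)] $\rho(C)$ is a cycle. Its flags are the sequences
$(\spn F_0,\dots,\spn F_n)$, where $F_0\subset\dots\subset F_n$ is a maximal
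chain of faces of $C$, and each has coefficient $\pm1$.
\item[(ii)] If a hyperplane $K$ cuts $C$ into halves $C_1$ and $C_2$, then
$$\rho(C)=\rho(C_1)+\rho(C_2).$$
\end{enumerate}
\end{Lem}

\begin{proof}[Proof of (i)]
By \eqref{facet}, a maximal chain of faces contributes its flag of spans with
sign $\prod_j[F_j:F_{j-1}]$. Distinct faces have distinct spans. Fix $0<i<n$
and all the faces except $F_i$. There are exactly two choices $F,F'$ for
$F_i$. Take a positive basis $b$ of $\spn F_{i-1}$, and vectors
$x\in F\ssm F_{i-1}$ and $x'\in F'\ssm F_{i-1}$. Then
$$
[F_{i+1}:F]\,[F:F_{i-1}]\quad\text{and}\quad[F_{i+1}:F']\,[F':F_{i-1}]
$$
are the signs of the bases $(b,x,x')$ and $(b,x',x)$ of $\spn F_{i+1}$. So
the two terms cancel when $X_i$ is erased.
\end{proof}

\begin{proof}[Proof of (ii)]
We use induction on $n$; a pointed cone with $n\le1$ cannot be cut. It
suffices to show that $\rho(C)_J=\rho(C_1)_J+\rho(C_2)_J$ for every
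hyperplane $J$ of $V$. For $J=K$ the left side is zero. So is the right side,
since the halves lie on opposite sides of their common facet $C\cap K$.

Let $J\ne K$. A facet of a half lies either in $K$ or in a facet of $C$, so
all three terms vanish unless $J$ is the span of a facet $G$ of $C$. In that
case the three cones lie on the same side of $J$. If $J\cap K$ cuts $G$, then
$C_1\cap J$ and $C_2\cap J$ are the halves of $G$, and the induction
hypothesis applies. If not, one of them equals $G$, while the other lies in
$J\cap K$ and is not a facet.
\end{proof}

\section{Central hyperplane arrangements}\label{central}

Let $\Aa$ be a finite set of linear hyperplanes of $V$, possibly empty and
not necessarily essential. Its {\em flats} are the intersections of its
subsets, $V$ included. Its {\em regions} are the closures of the components
of $V\ssm\bigcup\Aa$. Let
$$
Z(\Aa)=\{\text{cycles $c$ in $V$}\mid c_K=0\text{ for all hyperplanes }
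K\notin\Aa\}.
$$
By Lemma~\ref{cone}(i), this group contains $\rho(R)$ for every pointed
region $R$. For $K\in\Aa$, the {\em deletion} $\Aa'=\Aa\ssm\{K\}$ is an
arrangement in $V$, and the {\em restriction}
$\Aa''=\{J\cap K\mid J\in\Aa'\}$ is an arrangement in $K$.

\begin{Lem}\label{exact}
The map $c\mapsto c_K$ sends $Z(\Aa)$ into $Z(\Aa'')$, and its kernel is
$Z(\Aa')$.
\end{Lem}

\begin{proof}
The kernel is $Z(\Aa')$ by definition. Suppose a flag $(\dots,Y,K,V)$ occurs
in $c\in Z(\Aa)$. When $K$ is erased this flag must cancel, so some flag
$(\dots,Y,J,V)$ with $J\ne K$ also occurs in $c$. Then $J\in\Aa'$, and
$Y=J\cap K\in\Aa''$.
\end{proof}

Call a linear form $f$ on $V$ {\em generic} if it does not vanish identically
on any nonzero flat. Call a region {\em positive} if $f\ge0$ on it. For
generic $f$, a positive region is pointed. Indeed, the largest subspace that
it contains is the flat $\bigcap\Aa$, and $f$ must vanish there.

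\begin{Prop}\label{key}
If $f$ is generic, then the cycles $\rho(R)$ of the positive regions $R$ form
a basis of $Z(\Aa)$.
\end{Prop}

\begin{proof}
We use induction on $|\Aa|$, for all $V$ at once. If $\Aa$ is empty, the only
region is $V$. For $V=\{0\}$ it is positive, and $Z(\Aa)=\Z\,\rho(V)$. For
$V\ne\{0\}$ it is not positive, and $Z(\Aa)=0$.

Now choose $K\in\Aa$. Every flat of $\Aa'$ or $\Aa''$ is a flat of $\Aa$, so
the induction hypothesis applies to both. The regions of $\Aa$ are the
regions of $\Aa'$ not cut by $K$, together with the halves of the regions $C$
that are cut. The map $C\mapsto C\cap K$ is a bijection from the cut regions
to the regions of $\Aa''$. We claim that
\begin{equation}\label{half}
C\cap K\text{ is positive}\iff\text{at least one half of $C$ is positive.}
\end{equation}
Each half contains $C\cap K$, which gives $\Leftarrow$. If each half contains
a point where $f<0$, then the segment joining these two points meets
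$C\cap K$ in a point where $f<0$. This gives $\Rightarrow$.

Name the halves $C_1,C_2$ so that $C_1$ is positive whenever $C\cap K$ is.
Then $C_2$ is positive if and only if $C$ is. Hence the positive regions of
$\Aa$ are
\begin{enumerate}
\item[(a)] the uncut positive regions of $\Aa'$,
\item[(b)] the halves $C_2$ for which $C$ is positive,
\item[(c)] the halves $C_1$ for which $C\cap K$ is positive.
\end{enumerate}
To each cycle $\rho(C_2)$ of type (b) add the cycle $\rho(C_1)$, which is of
type (c). This operation is invertible over $\Z$, and by
Lemma~\ref{cone}(ii) it replaces $\rho(C_2)$ by $\rho(C)$. The cycles of
types (a) and (b) are now those of all the positive regions of $\Aa'$. By
induction they form a basis of $Z(\Aa')$, the kernel of $c\mapsto c_K$. The
cycles of type (c) have images $\pm\rho(C\cap K)$, by \eqref{facet}, and by
induction these form a basis of $Z(\Aa'')$. By Lemma~\ref{exact}, the three
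types together form a basis of $Z(\Aa)$.
\end{proof}

It remains to translate this into the language of \cite{BW}. There an affine
hyperplane $H$ is called generic for an essential arrangement if $0\notin H$
and $H$ meets every one-dimensional flat.

\begin{Thm}[{\cite[Theorem 4.2]{BW}}]\label{main}
Suppose that $\Aa$ is an essential arrangement of linear hyperplanes in
$\R^d$ and that $H$ is a generic affine hyperplane. As $R$ runs over the
regions for which $R\cap H$ is nonempty and bounded, the cycles $\rho_R$ form
a basis of $\wt H_{d-2}(\oli L_\Aa;\Z)$.
\end{Thm}

\begin{proof}
Write $H=\{f=1\}$. Every nonzero flat contains a one-dimensional flat, so $f$
is generic. A region $R$ is generated by its extreme rays, and each of these
spans a flat. If $f$ is positive on all of them, the slice $R\cap H$ is
nonempty and bounded. If $f$ is negative on all of them, the slice is empty.
If both signs occur, the slice is nonempty and $R$ contains a vector
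$x\neq0$ with $f(x)=0$, so the slice is unbounded. The same holds with the
interior of $R$ in place of $R$. Thus the regions in the statement are the
positive ones.

The order complex of $\oli L_\Aa$ has dimension $d-2$. So
$\wt H_{d-2}(\oli L_\Aa;\Z)$ is the group of those cycles in $\R^d$, in the
sense of Section~\ref{cones}, whose flags consist of flats. This is a
subgroup of $Z(\Aa)$. By Lemma~\ref{cone}(i) it contains each $\rho(R)$, and
$\rho(R)=\pm\rho_R$. Proposition~\ref{key} now shows that the subgroup is all
of $Z(\Aa)$ and has the stated basis.
\end{proof}

\begin{Rem}{\rm
That the rank of $\wt H_{d-2}(\oli L_\Aa)$ equals the number of bounded
regions of the slice is a consequence of the proof. The splitting bases of
types $A$, $B$ and $D$ follow from Theorem~\ref{main} by the choices of $H$
made in \cite[Sections 6--8]{BW}.}
\end{Rem}

\section{Affine hyperplane arrangements}\label{affine}

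One extra case in the induction lets us drop genericity. Let $\Aa$ be as at
the start of Section~\ref{central}, and let $f$ be any linear form on $V$.
Call a region {\em $f$-bounded} if $f>0$ at all its nonzero points. Such a
region is pointed. Let $Z_f(\Aa)$ consist of the cycles in $Z(\Aa)$ in which
no flag has $X_1\subseteq\ker f$. (This is no condition if $V=\{0\}$.)

\begin{Prop}\label{keyaff}
The cycles $\rho(R)$ of the $f$-bounded regions $R$ form a basis of
$Z_f(\Aa)$.
\end{Prop}

\begin{proof}
These cycles lie in $Z_f(\Aa)$, and Lemma~\ref{exact} holds with $Z_f$ in
place of $Z$. So the proof of Proposition~\ref{key} applies, with
``$f$-bounded'' in place of ``positive'', unless the implication
$\Rightarrow$ in \eqref{half} fails for some $C$.

Suppose that it fails. Then $C\cap K$ is $f$-bounded, and the two halves
contain nonzero points $x$ and $y$ at which $f\le0$. Neither point lies in
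$K$. The segment between them meets $C\cap K$ in a point where $f\le0$, and
this point must be the origin. Hence the line $\R x$ lies in $\ker f$ and in
every member of $\Aa'$. Every region of $\Aa$ therefore contains $x$ or $-x$,
and none is $f$-bounded. We must show that $Z_f(\Aa)=0$.

If $\Aa'$ has a member $J$, then the deletion and the restriction of $\Aa$
with respect to $J$ have no $f$-bounded regions, for the same reason. Their
groups $Z_f$ vanish by induction, so $Z_f(\Aa)=0$ by Lemma~\ref{exact}. If
$\Aa'$ is empty and $\dim V\ge2$, then $Z(\Aa')=0$ and $Z(\Aa'')=0$, and the
same lemma applies. Finally, if $\dim V=1$ then $V\subseteq\ker f$, and the
only flag is excluded.
\end{proof}

\begin{Thm}[{\cite[Theorem 3.4]{BW}}]\label{aff}
Let $\Aa$ be an arrangement of affine hyperplanes in $\R^d$ whose
intersection semilattice $L_\Aa$ has length $d$. The fundamental cycles of
the bounded regions form a basis of $\wt H_{d-1}(L_\Aa\ssm\{\hat0\};\Z)$.
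\end{Thm}

\begin{proof}
Identify $\R^d$ with a hyperplane $\{f=1\}$ in $\R^{d+1}$, and let
$\mathcal C$ consist of $\ker f$ and the linear spans of the members of
$\Aa$. The $f$-bounded regions of $\mathcal C$ are the cones over the bounded
regions of $\Aa$. The flats of $\mathcal C$ not contained in $\ker f$ are the
spans of the elements of $L_\Aa$. So the homology group is a subgroup of
$Z_f(\mathcal C)$, and it contains the basis given by
Proposition~\ref{keyaff}.
\end{proof}

\section{Oriented matroids}\label{om}

We assume familiarity with \cite{OM}. Let $(\LL,E,g)$ be a loopless affine
oriented matroid of rank $r$, and let $L^g$ be the poset of its flats that do
not contain $g$. A tope $T$ is {\em bounded} if every nonzero covector
$X\le T$ has $X_g=+$. The zero sets of the covectors $0<X<T$ then form a
sphere in $L^g\ssm\{\hat0\}$, with fundamental cycle $\rho_T$.

\begin{Thm}[{\cite[Theorem 5.3(ii)]{BW}}]\label{omthm}
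The cycles $\rho_T$ of the bounded topes form a basis of
$\wt H_{r-2}(L^g\ssm\{\hat0\};\Z)$.
\end{Thm}

\begin{proof}
We use the Topological Representation Theorem \cite[Sections 5.1--5.2]{OM}.
The nonzero covectors are the sign vectors of the points of $S^{r-1}$ with
respect to an essential arrangement of pseudospheres $(S_e)_{e\in E}$. Every
intersection of the $S_e$ is a sphere, possibly empty, and it inherits an
arrangement of pseudospheres. An essential arrangement divides its sphere
into a regular cell complex, whose cells are the classes of points with a
common sign vector.

Take cones over all these sets. Read ``subspace'' as the cone over an
intersection of the $S_e$. Read ``pointed cone'' as the cone over a closed
cell of an essential subarrangement in such an intersection. Read $f$ as the
sign at $g$. Orient the subspaces, orient each cone by its span, and let
$[C:F]$ be the cellular incidence number of the cones truncated to the unit
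ball. As before, it records the side of $\spn F$ on which $C$ lies. The
cancellation in Lemma~\ref{cone}(i) is now the identity $\partial^2=0$.

Apart from this, linearity was used in Lemmas~\ref{cone} and~\ref{exact} and
in Proposition~\ref{keyaff} in two ways. First, a hyperplane $K$ meets the
interior of a region $C$ exactly when that interior has points strictly on
both sides of $K$, and then $C$ splits into two regions with common facet
$C\cap K$. This follows from composition and elimination of covectors.

Second, we joined points $x,y\in C$ on opposite sides of $K$ by a segment.
In its place, elimination gives a covector $z$ that vanishes at $K$ and
agrees with $x\circ y$ wherever $x$ and $y$ do not have opposite signs. So
$z$ belongs to $C\cap K$, and $x_g,y_g\le0$ implies $z_g\le0$. If moreover
$z=0$, then $x$ vanishes at $g$ and on $\Aa'$, so every region of $\Aa$
contains the covector $x$ or $-x$. These are the facts that were used.

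Thus Proposition~\ref{keyaff} holds for the arrangement of all the $S_e$. Its
$f$-bounded regions are the bounded topes, and we conclude as in
Theorem~\ref{aff}.
\end{proof}

\begin{Rem}{\rm
If $g$ is a generic extension of an oriented matroid with lattice of flats
$L$, then $L^g\ssm\{\hat0\}\cong\oli L$, and Theorem~\ref{omthm} becomes
\cite[Theorem 5.5(ii)]{BW}. Parts (i) of these two theorems of \cite{BW}
state the homotopy type of the posets. We have treated only the bases.}
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar and S. Mahajan, {\em Topics in Hyperplane
Arrangements}, Math. Surveys Monogr. 226, Amer. Math. Soc., 2017.

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and
G. M. Ziegler, {\em Oriented Matroids}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{BW} A. Bj\"orner and M. L. Wachs, Geometrically constructed bases
for homology of partition lattices of types $A$, $B$ and $D$,
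{\em Electron. J. Combin.} 11(2) (2004), R3; arXiv:math/0401006.

\bibitem{Du} J. L. Dupont, Algebra of polytopes and homology of flag
complexes, {\em Osaka J. Math.} 19 (1982), 599--641.

\bibitem{EL} C. Eur and T. Lam, Canonical forms of oriented matroids,
arXiv:2502.20782.

\bibitem{KLMMS} A. Kupers, E. Lemann, C. Malkiewich, J. Miller and
R. J. Sroka, Scissors automorphism groups and their homology,
arXiv:2408.08081.

\bibitem{OT} P. Orlik and H. Terao, {\em Arrangements of Hyperplanes},
Springer, 1992.

\bibitem{Pf} A. Pfister, Affine hyperplane arrangements at finite distance,
arXiv:2602.00847.

\bibitem{Q} D. Quillen, Homotopy properties of the poset of nontrivial
$p$-subgroups of a group, {\em Adv. Math.} 28 (1978), 101--128.

\bibitem{VG} A. N. Varchenko and I. M. Gelfand, Heaviside functions of a
configuration of hyperplanes, {\em Funct. Anal. Appl.} 21 (1987), 255--270.

\bibitem{Wa} M. L. Wachs, A basis for the homology of the $d$-divisible
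partition lattice, {\em Adv. Math.} 117 (1996), 294--318.

\bibitem{Yo} M. Yoshinaga, Chamber basis of the Orlik--Solomon algebra and
Aomoto complex, arXiv:math/0703733.

\bibitem{Za} T. Zaslavsky, Facing up to arrangements: face-count formulas for
partitions of space by hyperplanes, {\em Mem. Amer. Math. Soc.} 1 (1975),
no.~154.

\bibitem{Zi} G. M. Ziegler, The face lattice of hyperplane arrangements,
{\em Discrete Math.} 73 (1988/89), 233--238.

\end{thebibliography}

\end{document}
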